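\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\on}{\operatorname}
\newcommand{\br}{\on{Br}}
\newcommand{\cor}{\on{cor}}
\newcommand{\res}{\on{res}}
\newcommand{\gal}{\on{Gal}}
\newcommand{\pic}{\on{Pic}}
\newcommand{\upic}{\underline{\pic}}
\newcommand{\SL}{\on{SL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\renewcommand{\H}{\on{H}}
\renewcommand{\hom}{\on{Hom}}

\title{On the Brauer--Severi varieties which obstruct Galois sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

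\begin{document}

\begin{abstract}
Extending a theorem of J. Stix, G. Bresciani showed that a curve $X$ of positive genus over a number field $k$ has no Galois section if $R_{k/\Q}X$ splits a non-zero Brauer class of $\Q$. We find the exact form of this theorem with an arbitrary number field $h$ in place of $\Q$. A class in $\br(h)$ is split by some $R_{k/h}X$, with $X$ of positive genus and having a section, if and only if it vanishes at infinity and its invariants above each prime $p$ are $p$-primary. All other classes already obstruct sections of the $2$-step nilpotent quotient of the fundamental group, while the abelian quotient is not enough. The obstruction extends to higher dimension, for instance to arithmetic ball quotients.
\end{abstract}

\maketitle

All fields have characteristic $0$, and varieties and curves are smooth, projective and geometrically connected. The \'etale fundamental group of a variety $V$ over $k$ is an extension
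\[1\to\bar\pi\to\pi_{1}(V)\to G_{k}\to 1\]
of the absolute Galois group by $\bar\pi=\pi_{1}(V_{\bar k})$. A \emph{Galois section} is a continuous splitting. Rational points give Galois sections, and according to Grothendieck's section conjecture a curve of genus at least $2$ over a number field has no others. A \emph{$2$-nilpotent section} is a splitting of the quotient extension $\pi_{1}(V)/[\bar\pi,[\bar\pi,\bar\pi]]$.

Write $\br(V/k)$ for the kernel of $\br(k)\to\br(V)$. It consists of the classes of the Brauer--Severi varieties which receive a rational map from $V$. If a curve $X$ of positive genus over a number field $k$ has a Galois section, the following is known.

\begin{itemize}
\item If $k=\Q$, then $\br(X/\Q)=0$, by Stix \cite[Corollary 18]{Sti10}.
\item For any $k$, the Weil restriction satisfies $\br(R_{k/\Q}X/\Q)=0$, by Bresciani \cite[Theorem 1]{Bre22}.
\item If the genus is at least $2$, the $p$-adic section conjecture, proved in a recent preprint of OpenAI \cite[Theorem 1.1]{OAI26}, and its real analogue give points over all completions. Hence $\br(R_{k/h}X/h)=0$ for every subfield $h\subset k$.
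\end{itemize}

The first two proofs use that $\Q$ has only one place of each residue characteristic, see \cite[Remark 5.3]{BES}. The third result does not apply to genus one, to nilpotent sections or to general varieties of higher dimension. We show that the restriction to $\Q$ reflects a real phenomenon, and we measure it exactly.

Let us call a Brauer class of a number field $h$ \emph{wild} if it vanishes at the infinite places and, for every prime $p$, its invariants at the places above $p$ have $p$-power order. If $h$ has $g_{p}$ places above $p$, the Brauer--Hasse--Noether theorem identifies the group of wild classes with $\bigoplus_{p}(\Q_{p}/\Z_{p})^{g_{p}-1}$.

\begin{theorem}\label{main}
For a Brauer--Severi variety $P$ over a number field $h$, the following are equivalent.
\begin{enumerate}[(i)]
\item The class $[P]$ is wild.
\item There are a finite extension $k/h$, a curve $X/k$ of positive genus with a $2$-nilpotent section, and a rational map $R_{k/h}X\dashrightarrow P$.
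\item There are a finite extension $k/h$, a curve $X/k$ of genus one with a Galois section, and a rational map $R_{k/h}X\dashrightarrow P$.
\end{enumerate}
If $h$ is totally real, one may moreover require $k=h$ in \textup{(ii)} and \textup{(iii)}.
\end{theorem}

The implication (ii)$\Rightarrow$(i) is a case of a statement about arbitrary varieties. Let $\upic_{V}$ be the Picard scheme, and recall the exact sequence
\[0\to\pic(V)\to\upic_{V}(h)\xrightarrow{\beta}\br(V/h)\to 0.\]
Fix $\bar h\subset\C$. We say that $L\in\pic(V_{\bar h})$ is \emph{decomposable} if $c_{1}(L)\in\H^{2}(V(\C),\Q)$ is a linear combination of cup products of classes of degree one.

\begin{theorem}\label{var}
Let $V$ be a variety over a number field $h$ and $L\in\upic_{V}(h)$. Assume either that
\begin{enumerate}[(a)]
\item $V$ has a $2$-nilpotent section and $L$ is decomposable, or that
\item $V$ has a Galois section and $L$ becomes decomposable on a connected finite \'etale cover of $V_{\bar h}$.
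\end{enumerate}
Then $\beta(L)$ is wild. In particular, $\beta(L)=0$ if $h=\Q$.
\end{theorem}

We record two consequences.

\begin{corollary}\label{onlyQ}
If a curve $X$ of positive genus over a number field $k$ has a $2$-nilpotent section, then $\br(\Q)\to\br(R_{k/\Q}X)$ is injective. With any other number field in place of $\Q$ the statement is false, even for Galois sections.
\end{corollary}

\begin{corollary}\label{ball}
Let $V$ be a variety of dimension at least $3$ over a number field $k\subset\C$, such that $V(\C)$ is the quotient of the ball by a torsion-free congruence lattice of simple type. Suppose that $V$ has a rational map to a Brauer--Severi variety $P$ whose class is not wild, for instance one with $\cor_{k/\Q}[P]\neq0$. Then $V$ has no Galois section, and so it satisfies the section conjecture.
\end{corollary}

In the last section we show that three natural strengthenings are false. Abelian sections cannot replace $2$-nilpotent ones. Curves of genus at least $2$ with a $2$-nilpotent section can split non-zero wild classes, in contrast with \cite{OAI26}. Finally, in Theorem~\ref{var}(b) it is not enough that $L$ becomes divisible on \'etale covers, which is the property of line bundles established in \cite{Bre22}.

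For Galois sections, the implication (ii)$\Rightarrow$(i) is implicit in the local arguments of Stix and Bresciani. These pass to \'etale neighbourhoods and use Lichtenbaum's theorem on period and index. We work instead on the Albanese torsor, with Chern classes pulled back along a section. Such classes are studied in \cite{EW09, BES, Cho26}, and Choi \cite{Cho26} asks what nilpotent quotients detect. The link between cup products and $2$-step nilpotent groups is used in \cite{ST}, and $2$-nilpotent sections of real curves are treated in \cite{Wic14}. For the converse, we use the description of sections of torsors under abelian varieties in \cite{HS09, CS15}, and we adapt the method of Mazur and Rubin \cite{MR18} for shrinking Selmer groups by twisting.

Two questions remain open. For a general $h$, we can take $k=h$ in Theorem~\ref{main} only under a finiteness hypothesis on Tate--Shafarevich groups, see Proposition~\ref{rankone}. We also do not know whether $\br(V/\Q)=0$ for every variety $V/\Q$ with a Galois section and trivial geometric \'etale $\pi_{2}$. In genus at least $2$ our results concern nilpotent sections; they add no curves to those for which \cite{OAI26} gives the section conjecture itself.

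\section{Weil restriction and nilpotent sections}

Every characteristic quotient $\Delta$ of $\bar\pi$ gives an extension of $G_{k}$ by $\Delta$. This extension splits if and only if the pro-\'etale cover of $V_{\bar k}$ with group $\Delta$ descends to a cover of $V$. We name its sections after $\Delta$: abelian, pro-$\ell$, and so on. They are inherited by every extension of the base field. Since a nilpotent profinite group is the product of its Sylow subgroups, $V$ has a $2$-nilpotent section if and only if it has a pro-$\ell$ $2$-nilpotent section for every prime $\ell$.

The following is a variant of a result of Stix \cite{Sti10b}.

\begin{lemma}\label{weil}
Let $k/h$ be a finite extension. If a variety $X/k$ has a $2$-nilpotent section, then so does $R_{k/h}X$.
\end{lemma}

\begin{proof}
Let $Y\to X$ be a model of the maximal $2$-step nilpotent cover of $X_{\bar k}$. Over $\bar h$, the map $R_{k/h}Y\to R_{k/h}X$ becomes $\prod\sigma^{*}Y\to\prod\sigma^{*}X$, where $\sigma$ ranges over the $h$-embeddings $k\to\bar h$. By the K\"unneth formula for $\pi_{1}$, this is the maximal $2$-step nilpotent cover of the product.
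\end{proof}

\begin{lemma}\label{alb}
Let $V$ be a variety over a number field $h$, with Albanese torsor $a:V\to Z$. If $L\in\upic_{V}(h)$ is decomposable, there are $n\ge1$ and a line bundle $M$ on $Z$ such that $a^{*}M$ has class $L^{n}$.
\end{lemma}

\begin{proof}
The span of the cup products is the image of $a^{*}:\H^{2}(Z(\C),\Q)\to\H^{2}(V(\C),\Q)$. Polarizable Hodge structures are semisimple, so $c_{1}(L)$ lifts to a Hodge class on $Z$. By the Lefschetz theorem on $(1,1)$-classes and the isomorphism $\pic^{0}(Z_{\bar h})\simeq\pic^{0}(V_{\bar h})$, a positive power of $L$ is the pullback of some $M_{0}\in\pic(Z_{\bar h})$. The product of the Galois conjugates of $M_{0}$ lies in $\upic_{Z}(h)$, and a positive power of it lies in $\pic(Z)$.
\end{proof}

\section{Chern classes and the Brauer obstruction}

We fix the sign of $\beta$ so that $\beta(L)$ is the class of the $\G_{m}$-gerbe of line bundles representing $L$. We identify $\br(k)[n]$ with $\H^{2}(k,\mu_{n})$. The class $c_{1}(N)\in\H^{2}(V,\mu_{n})$ of a line bundle $N$ is that of the gerbe of its $n$-th roots.

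\begin{lemma}\label{gerbe}
Let $V$ be a variety over a field $k$, let $L\in\upic_{V}(k)$, and let $N$ be a line bundle on $V$ of class $L^{n}$. Then $n\beta(L)=0$, and $c_{1}(N)\in\H^{2}(V,\mu_{n})$ is the pullback of $\beta(L)$.
\end{lemma}

\begin{proof}
For an \'etale $k$-algebra $k'$, consider the pairs consisting of a line bundle $L'$ on $V_{k'}$ of class $L$ and an isomorphism $L'^{n}\simeq N_{k'}$. Invertible functions on $V_{\bar k}$ are constant, so these pairs form a $\mu_{n}$-gerbe $\mc{G}$ over $k$. Forgetting the isomorphism shows that the image of $[\mc{G}]$ in $\br(k)$ is $\beta(L)$. The pullback of $\mc{G}$ to $V$ maps to the gerbe of $n$-th roots of $N$, and a morphism of $\mu_{n}$-gerbes is an equivalence.
\end{proof}

\begin{proposition}\label{local}
Let $K$ be a local field and $\ell$ a prime, different from the residue characteristic if $K$ is non-archimedean. Let $V/K$ be a variety with a pro-$\ell$ $2$-nilpotent section and with Albanese torsor $a:V\to Z$. Let $L\in\upic_{V}(K)$, and assume that $L^{n}$ is the class of $a^{*}M$ for some $n\ge1$ and $M\in\pic(Z)$. Then the order of $\beta(L)$ is prime to $\ell$.
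\end{proposition}

\begin{proof}
After raising $L$ to a power prime to $\ell$, we may assume that $n$ is a power of $\ell$. We have to show that $b=\beta(L)\in\H^{2}(K,\mu_{n})$ is zero.

Let $A$ be the Albanese variety and $Q$ the geometrically pro-$\ell$ fundamental group of $Z$, which is an extension of $G_{K}$ by $T_{\ell}A$. The cohomology of $Z_{\bar K}$ with coefficients in $\mu_{\ell^{j}}$ is that of the group $T_{\ell}A$. Hence the Hochschild--Serre spectral sequence gives $\H^{2}(Q,\mu_{\ell^{j}})=\H^{2}(Z,\mu_{\ell^{j}})$ for all $j$. Put
\[\gamma=c_{1}(M)-b\in\H^{2}(Q,\mu_{n}).\]
By Lemma~\ref{gerbe}, $\gamma$ vanishes in $\H^{2}(V,\mu_{n})$, and therefore in its subgroup $\H^{2}(\pi_{1}(V),\mu_{n})$.

Let $N\subset\bar\pi$ be the kernel of the surjection $\pi_{1}(V)\to Q$. By the five-term exact sequence, $\gamma$ is the transgression of a $\pi_{1}(V)$-equivariant homomorphism $N\to\mu_{n}$. Its kernel $N'$ is normal in $\pi_{1}(V)$, and the five-term sequence of $\pi_{1}(V)/N'\to Q$ shows that $\gamma$ already vanishes on $\pi_{1}(V)/N'$. Since $\bar\pi$ acts trivially on $\mu_{n}$, the group $\bar\pi/N'$ is a central extension of $T_{\ell}A$ by a subgroup of $\mu_{n}$. It is thus pro-$\ell$ and $2$-step nilpotent, so $\pi_{1}(V)/N'\to G_{K}$ has a section. The induced section $t:G_{K}\to Q$ satisfies $t^{*}\gamma=0$. In other words, $b$ is the image of
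\[e=t^{*}c_{1}(M)\in\varprojlim_{j}\H^{2}(K,\mu_{\ell^{j}})=T_{\ell}\br(K).\]

If $K$ is archimedean, this group is zero. If $K$ is $p$-adic, it is $\Z_{\ell}$, and restriction to a finite extension is injective. To prove that $e=0$ we may therefore assume $Z=A$. Sections of $Q$ are then classified up to conjugacy by the middle term of
\[0\to\varprojlim A(K)/\ell^{j}\to\H^{1}(K,T_{\ell}A)\to T_{\ell}\H^{1}(K,A)\to0.\]
The compact groups $A(K)$ and $A^{\vee}(K)$ have open pro-$p$ subgroups. Hence $A(K)$ surjects onto the left term, and the right term vanishes by Tate duality. So $t$ comes from a point $x\in A(K)$, and $e=c_{1}(x^{*}M)=0$.
\end{proof}

\section{Curves of genus one with a section}

Let $A$ be an abelian scheme over a $\Q$-scheme $S$, with Poincar\'e bundle $\mc{P}$. Write $\delta$ for Kummer classes and $\cup$ for the cup product defined by the Weil pairing. For $x\in A(S)$ and $y\in A^{\vee}(S)$ there is the standard formula
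\begin{equation}\label{poincare}
\delta x\cup\delta y=\pm c_{1}((x,y)^{*}\mc{P})\in\H^{2}(S,\mu_{n}).
\end{equation}
Indeed, the biextension $\mc{P}$ is a morphism $A\otimes^{\mathbf{L}}A^{\vee}\to\G_{m}[1]$, whose derived reduction modulo $n$ is the Weil pairing up to shift and sign. In particular, over any field, Kummer classes are orthogonal to each other.

Let $E$ be an elliptic curve over $k$ and $p$ a prime. Put $T=T_{p}E$ and $T_{\Q}=T\otimes\Q_{p}$. For $c\in\H^{1}(k,T)$, denote by $c_{r}$ its image in $\H^{1}(k,E[p^{r}])$ and by $x(c,r)$ the image of $c_{r}$ in $\H^{1}(k,E)$. We have $p\,x(c,r+1)=x(c,r)$, so the $x(c,r)$ generate a divisible group.

\begin{lemma}\label{torsor}
A torsor under $E$ whose class lies in a divisible subgroup of $\H^{1}(k,E)$ has a Galois section. A field extension which kills $x(c,r)$ also kills the Brauer classes $c_{r}\cup c_{r}$ and $c_{r}\cup\delta y$, for $y\in E(k)$.
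\end{lemma}

\begin{proof}
The first assertion is part of \cite[Theorem 1.2]{HS09}: a compatible system of divisions of the class gives a tower of torsors which is a model of the geometric universal cover. Over a field which kills $x(c,r)$, the class $c_{r}$ is a Kummer class, and \eqref{poincare} applies.
\end{proof}

Now let $k$ be a number field. At a finite place $v$, the cup product gives a symmetric pairing $\langle\ ,\ \rangle_{v}$ on $\H^{1}(k_{v},T)$ with values in $\Z_{p}$, and
\[\on{inv}_{v}(c_{r}\cup c'_{r})=p^{-r}\langle c,c'\rangle_{v}\in\Q_{p}/\Z_{p}.\]
We use the following consequences of local and Poitou--Tate duality, see \cite[Chapters VII and VIII]{NSW}.

\begin{itemize}
\item[(D1)] The $\Z_{p}$-module $\H^{1}(k_{v},T)$ is finitely generated, with torsion $E(k_{v})[p^{\infty}]$. If $v\nmid p$ it is finite, so $\langle\ ,\ \rangle_{v}=0$. If $v\mid p$ it has rank $2[k_{v}:\Q_{p}]$, and the pairing is non-degenerate on $\H^{1}(k_{v},T_{\Q})$.
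\item[(D2)] The image of $\H^{1}(k,T_{\Q})$ in $\bigoplus_{v\mid p}\H^{1}(k_{v},T_{\Q})$ is its own orthogonal complement for $\sum_{v\mid p}\langle\ ,\ \rangle_{v}$.
\end{itemize}

The key point is that, once cyclic extensions are allowed, reciprocity is the only linear relation among the local cup squares of global classes.

\begin{proposition}\label{twist}
Assume that $\mu_{2p}\subset k$ and that $\gal(k(E[p])/k)=\SL_{2}(\F_{p})$. Let $(\lambda_{v})_{v\mid p}$ be a non-constant family of elements of $\Q_{p}$. There are infinitely many cyclic extensions $l/k$ of degree $p$ with a class $c\in\H^{1}(l,T)$ such that
\[\cor_{l/k}c=0\qquad\text{and}\qquad\sum_{v\mid p}\lambda_{v}\sum_{w\mid v}\langle c,c\rangle_{w}\neq0.\]
\end{proposition}

\begin{proof}
Among the non-empty level sets of $\lambda$, choose one, $\Sigma$, for which $d=\sum_{v\in\Sigma}[k_{v}:\Q_{p}]$ is minimal. Let $\Sigma'$ be the set of the remaining places above $p$. Since $\mu_{2p}\subset k$, the field $k$ is totally imaginary and
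\[2\le d\le[k:\Q]/2.\]
We construct $l$ so that few classes of corestriction zero vanish above $\Sigma'$.

\emph{Step 1: two Selmer groups.} For a finite place $v$, let $\mc{F}_{v}\subset\H^{1}(k_{v},E[p])$ be the image of $\H^{1}(k_{v},T)$ if $v\notin\Sigma'$, and the image of its torsion subgroup if $v\in\Sigma'$. Let $S$ be the set of places dividing $p$ or of bad reduction. Outside $S$, the group $\mc{F}_{v}$ consists of the unramified classes and is its own orthogonal complement. Let $B,B^{*}\subset\H^{1}(k,E[p])$ be the finite Selmer groups defined by the $\mc{F}_{v}$ and by their orthogonal complements. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} reads
\[\dim B-\dim B^{*}=\sum_{v}\bigl(\dim\mc{F}_{v}-\dim E(k_{v})[p]\bigr),\]
with $\mc{F}_{v}=0$ at complex places. Since $\H^{1}(k_{v},T)/p$ injects into $\H^{1}(k_{v},E[p])$, (D1) shows that a place of $\Sigma$ contributes $2[k_{v}:\Q_{p}]$ and any other finite place contributes $0$. Each complex place contributes $-2$. Thus
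\[\dim B-\dim B^{*}=2d-[k:\Q]\le0.\]

\emph{Step 2: the extension.} Choose a ray class field $k'/k$ such that every prime $w\notin S$ which splits completely in $k'$ has a generator $\pi_{w}$ that is a $p$-th power in $k_{v}$ for all $v\in S$. Put $\Omega=k'(E[p])$ and
\[\Gamma=\gal(\Omega/k)\subset\SL_{2}(\F_{p})\times\gal(k'/k).\]
The commutator subgroup of $\Gamma$ is that of $\SL_{2}(\F_{p})$, embedded in the first factor. It contains $z=-1$ if $p$ is odd, and an element $z$ of order $3$ if $p=2$. In both cases $\langle z\rangle$ is normal in $\Gamma$, has order prime to $p$, and fixes no non-zero vector. Hence $\H^{1}(\Gamma,E[p])=0$, and $C=B+B^{*}$ embeds into $\hom(G_{\Omega},E[p])$.

As $E[p]$ is absolutely irreducible, the image of the evaluation map $G_{\Omega}\to C^{\vee}\otimes E[p]$ has the form $U\otimes E[p]$. No non-zero element of $C$ annihilates $U$, so the map is surjective. By Chebotarev's theorem, every linear map $C\to E[p]$ occurs as the localization $C\to\mc{F}_{w}\simeq E[p]$ at infinitely many primes $w\notin S$ which split completely in $\Omega$.

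Let $m=\lfloor\dim B/2\rfloor$, and choose subspaces of dimension $2m$ in $B$ and in $B^{*}$. They have a common complement in $C$, which gives a map $C\to E[p]^{m}$ that is surjective on both. We obtain distinct primes $w_{1},\dots,w_{m}\notin S$, completely split in $\Omega$, such that both $B$ and $B^{*}$ surject onto $\bigoplus_{i=1}^{m}\mc{F}_{w_{i}}$. The kernel $B_{0}\subset B$ of this localization has dimension at most $1$.

Let $w_{0}\notin S$ be one of the infinitely many primes with Frobenius conjugate to $z$. It splits completely in $k'$, and $\H^{1}(k_{w_{0}},E[p])=0$ because $E(k_{w_{0}})[p]=0$. Set
\[l=k\bigl(\sqrt[p]{\pi_{w_{0}}\cdots\pi_{w_{m}}}\bigr).\]
This extension is split at $S$ and ramified exactly at $w_{0},\dots,w_{m}$. Different choices of $w_{0}$ give different fields.

\emph{Step 3: the bound.} Let $\sigma$ generate $\gal(l/k)$, and let $T'$ be the kernel of the augmentation $T\otimes\Z_{p}[\gal(l/k)]\to T$. It is free of rank $2$ over the discrete valuation ring
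\[\mc{O}=\Z_{p}[\sigma]/(1+\sigma+\dots+\sigma^{p-1}),\]
which has uniformizer $\varpi=\sigma-1$, and $T'/\varpi\simeq E[p]$.

At a place $v\notin S\cup\{w_{0},\dots,w_{m}\}$, Frobenius has no non-zero invariants on $T'(-1)$ by the Weil bounds, so every class in $\H^{1}(k,T')$ is unramified at $v$. In particular $\H^{1}(k,T')$ is finitely generated. Let $M\subset\H^{1}(k,T')$ consist of the classes which are torsion at every place of $\Sigma'$. The quotient by $M$ is torsion-free, so reduction $c\mapsto\bar c$ embeds $M/\varpi M$ into $\H^{1}(k,E[p])$. We claim that the image lies in $B_{0}$.

Let $c\in M$. At $v\in S$ we have $T'\simeq T\otimes\mc{O}$ with trivial action on $\mc{O}$, so $\bar c_{v}\in\mc{F}_{v}$. By the above, the same holds at every other finite place except possibly $w_{1},\dots,w_{m}$. Pairing $\bar c$ with $B^{*}$ and using reciprocity, we see that $(\bar c_{w_{i}})_{i\ge1}$ is orthogonal to $\bigoplus_{i\ge1}\mc{F}_{w_{i}}$. Hence $\bar c$ is unramified at these primes as well, and $\bar c\in B$.

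The inertia group $I$ at $w_{i}$ acts on $T'$ through a surjection onto $\langle\sigma\rangle$, and its maximal pro-$p$ quotient is $\Z_{p}$, with kernel of order prime to $p$. Thus $T'^{I}=0$, and $\H^{1}(I,T')\simeq T'/\varpi$ is killed by $\varpi$. It follows that both maps
\[\H^{1}(k_{w_{i}},T')\to\H^{1}(I,T')\to\H^{1}(I,E[p])\]
are injective. Since $\bar c$ is unramified at $w_{i}$, we get $c_{w_{i}}=0$. This proves the claim, and therefore
\begin{equation}\label{bound}
\dim_{\Q_{p}}M\otimes\Q_{p}\le p-1.
\end{equation}

\emph{Step 4: conclusion.} By Shapiro's lemma, $\H^{1}(k,T'_{\Q})$ and $H_{v}=\H^{1}(k_{v},T'_{\Q})$ are the kernels of the projector $\frac1p\sum_{j=0}^{p-1}\sigma^{j}$ on $\H^{1}(l,T_{\Q})$ and on $\bigoplus_{w\mid v}\H^{1}(l_{w},T_{\Q})$. This projector is self-adjoint. So for $v\mid p$ the space $H_{v}$, of dimension $2(p-1)[k_{v}:\Q_{p}]$, carries the non-degenerate form $(\ ,\ )_{v}=\sum_{w\mid v}\langle\ ,\ \rangle_{w}$. By (D2) over $l$, the image $\Lambda$ of $\H^{1}(k,T'_{\Q})$ in $\bigoplus_{v\mid p}H_{v}$ satisfies $\Lambda=\Lambda^{\perp}$.

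The image of $\H^{1}(k,T')$ in $\H^{1}(l,T)$ is killed by corestriction. If it contains no class as in the statement, the quadratic form $\sum\lambda_{v}(c,c)_{v}$ vanishes on $\Lambda$. By polarization, the operator which multiplies $H_{v}$ by $\lambda_{v}$ then maps $\Lambda$ into $\Lambda^{\perp}=\Lambda$. The projection onto $\bigoplus_{v\in\Sigma}H_{v}$ is a polynomial in this operator, so $\Lambda=\Lambda_{\Sigma}\oplus\Lambda_{\Sigma'}$, with summands supported on $\Sigma$ and $\Sigma'$.

Both summands are isotropic and $\Lambda$ has half the total dimension. Hence $\dim\Lambda_{\Sigma}=(p-1)d$. But $M\otimes\Q_{p}$ surjects onto $\Lambda_{\Sigma}$ and $d\ge2$, which contradicts \eqref{bound}.
\end{proof}

Denote by $U_{p}\subset\bigoplus_{v\mid p}\Q_{p}$ the hyperplane of vectors with sum zero. The $p$-primary part of a wild class is supported above $p$, and its vector of invariants lifts to $U_{p}$. When the Selmer group of $E$ is already small, no extension is needed.

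\begin{proposition}\label{rankone}
Let $E$ be an elliptic curve over a number field $h$, of rank one and with finite Tate--Shafarevich group. Every wild class $b\in\br(h)$ is split by a torsor under $E$ which has a Galois section.
\end{proposition}

\begin{proof}
Let $y\in E(h)$ have infinite order, and fix $p$. By (D2), the map $c\mapsto(\langle c,\delta y\rangle_{v})_{v\mid p}$ sends $\H^{1}(h,T_{\Q})$ into $U_{p}$. Suppose that $(\lambda_{v})$ annihilates its image. By (D2) again, $(\lambda_{v}\delta y)_{v}$ is the localization of a global class. This class lies in the Selmer group of $T_{\Q}$, which is $\Q_{p}\delta y$ by hypothesis. As $\delta y$ is non-zero at every $v\mid p$, the family $\lambda$ is constant. So the image is all of $U_{p}$.

We may thus choose $r$ and $c\in2\H^{1}(h,T)$ such that $c_{r}\cup\delta y$ has the same invariants as $b$ above $p$. Its other invariants vanish, by (D1) at the finite places and because of the factor $2$ at the real ones. It is therefore the $p$-primary part of $b$. Let $X$ be the torsor whose class is the sum of these $x(c,r)$, over the primes dividing the order of $b$. Its function field kills each primary summand, and Lemma~\ref{torsor} concludes.
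\end{proof}

Elliptic curves of rank one exist over every number field \cite{KP25, Zyw25}. Finiteness of Tate--Shafarevich groups would therefore always allow $k=h$ in Theorem~\ref{main}.

\section{Proof of the main theorems}

We begin with Theorem~\ref{var}. In case (a), Lemma~\ref{alb} allows us to apply Proposition~\ref{local} over every completion of $h$, and this says exactly that $\beta(L)$ is wild. In case (b), let $s$ be the section and $N\subset\bar\pi$ an open characteristic subgroup such that $L$ becomes decomposable on the corresponding cover. The subgroup $N\cdot s(G_{h})$ defines a geometrically connected cover $f:V'\to V$ with a Galois section. Case (a) applies to $\beta(f^{*}L)=\beta(L)$.

We turn to Theorem~\ref{main}. Clearly (iii) implies (ii). Assume (ii) and put $V=R_{k/h}X$. By Lemma~\ref{weil}, $V$ has a $2$-nilpotent section. Since $V(\C)$ is a product of curves of positive genus, $\H^{2}(V(\C),\Q)$ is spanned by cup products. We have $[P]=\beta(L)$ for some $L$, so $[P]$ is wild by Theorem~\ref{var}.

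Assume (i). We may suppose that $b=[P]$ has order $n>1$. Put $h'=h(\mu_{2n})$. By placing each invariant of $b$ at one place of $h'$ above the given one, we get a wild class $b'\in\br(h')$ with $\cor_{h'/h}b'=b$. By Hilbert's irreducibility theorem there is an elliptic curve $E/h'$ with $\gal(h'(E[p])/h')=\SL_{2}(\F_{p})$ for all $p\mid n$.

Fix $p\mid n$. For a finite extension $l/h'$ and $c\in\H^{1}(l,T_{p}E)$, consider the vector
\[q(c)=\Bigl(\sum_{w\mid v}\langle c,c\rangle_{w}\Bigr)_{v\mid p}\in U_{p},\]
indexed by places of $h'$. A proper subspace of $U_{p}$ is annihilated by a non-constant family $\lambda$. Applying Proposition~\ref{twist} repeatedly, we find finitely many distinct cyclic extensions $l_{i}/h'$ of degree $p$ and classes $c_{i}\in\H^{1}(l_{i},T_{p}E)$ of corestriction zero such that the $q(c_{i})$ span $U_{p}$. The class
\[b_{i}=\cor_{l_{i}/h'}(c_{i,r}\cup c_{i,r})\in\br(h')\]
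has invariants $p^{-r}q(c_{i})$ above $p$ and vanishes elsewhere. For large $r$, the group generated by the $b_{i}$ therefore contains the $p$-primary part of $b'$.

Collect these data for all $p\mid n$ in a single list, with a common large $r$. The fields $l_{i}$ are pairwise linearly disjoint over $h'$, and $b'$ is an integral combination of the $b_{i}$. Let $k$ be the compositum of the $l_{i}$. In the divisible group generated by the $x(c_{i},j)$, $j\ge0$, choose $y_{i}$ with $[k:l_{i}]y_{i}=x(c_{i},r)$. Note that $\cor_{l_{i}/h'}y_{i}=0$. Let $X/k$ be the torsor with class
\[x=\sum_{i}\res_{k/l_{i}}y_{i}\in\H^{1}(k,E).\]
It has a Galois section by Lemma~\ref{torsor}. Moreover
\[\cor_{k/l_{i}}x=[k:l_{i}]y_{i}+\sum_{j\neq i}[k:l_{i}l_{j}]\res_{l_{i}/h'}\cor_{l_{j}/h'}y_{j}=x(c_{i},r).\]

Let $F$ be the function field of $R_{k/h}X$. The generic point gives a point of $X$ over the field $F\otimes_{h}k$, so $x$ vanishes there. Corestriction commutes with the base change from $h$ to $F$, hence $x(c_{i},r)$ vanishes over $F\otimes_{h}l_{i}$. By Lemma~\ref{torsor}, so does $c_{i,r}\cup c_{i,r}$. Therefore $F$ kills every $\cor_{h'/h}b_{i}$, and hence $b$. This gives a rational map $R_{k/h}X\dashrightarrow P$ and proves (iii).

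Finally, let $h$ be totally real. It is enough to find a curve as in Proposition~\ref{rankone}. Elliptic curves over $h$ are modular outside a finite set of $j$-invariants \cite[Theorem 5]{FLS15}, so there is a modular one with multiplicative reduction at some place $v_{0}$. Consider its twists by the quadratic characters which are trivial at infinity and at the other bad places, and have a fixed unramified component at $v_{0}$. For one of the two choices of this component, all these twists have root number $-1$. By \cite[Theorem B]{FH95}, one of them has analytic rank one. It is modular and has multiplicative reduction at $v_{0}$, so it has rank one and finite Tate--Shafarevich group by \cite[Theorem A]{Zha01}. The proof of Theorem~\ref{main} is complete.

\subsection*{Corollaries}
The only wild class over $\Q$ is zero. Over $h\neq\Q$ there are non-zero ones, because some prime splits completely in $h$. Thus Corollary~\ref{onlyQ} follows from Theorem~\ref{main}.

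On a ball quotient as in Corollary~\ref{ball}, every integral $(1,1)$-class becomes a combination of cup products on a congruence cover. This is shown in the proof of \cite[Theorem 1.2]{ST}, by an argument of Bergeron based on \cite{BMM16}. If $V$ has a Galois section, Theorem~\ref{var}(b) then shows that every class in $\br(V/k)$ is wild. Corestriction preserves wildness, so such a class has trivial corestriction to $\Q$.

\section{Sharpness of the hypotheses}

\subsection*{Abelian sections}
Let $X/\Q$ be the curve $y^{2}=-(x^{6}+1)$, and $D$ the sum of the three Weierstrass points with $x^{3}=i$. The function $(x^{3}-i)/y$ has divisor $D-\bar D$, so $[D]\in\upic_{X}(\Q)$. Subtracting the canonical class gives a rational point of $\upic^{1}_{X}$, hence an abelian section. But $X$ has no real points, so it has no line bundle of odd degree, and $\beta([D])\neq0$. Thus Corollary~\ref{onlyQ} fails for abelian sections.

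\subsection*{Curves of higher genus}
We use Hoshi's idea \cite{Hos10} of producing sections from a free pro-$p$ Galois group.

\begin{proposition}
Over $k=\Q(i,\sqrt7)$ there is a curve $Y$ of genus at least $2$ with a $2$-nilpotent section and $\br(Y/k)\neq0$.
\end{proposition}

\begin{proof}
Let $F=\Q(i)$, and let $G$ be the Galois group of the maximal pro-$2$ extension of $F$ unramified outside $2$. The group $\H^{1}(G,\F_{2})$ has basis $i,1+i$, so the Euler characteristic formula gives $\H^{2}(G,\F_{2})=0$. Hence $G$ is a free pro-$2$ group.

Let $C/F$ be the Fermat quartic $x^{4}+y^{4}=1$. It is a double cover of $E:w^{2}=1-x^{4}$, ramified at $o=(1,0)$, whose image we take as origin. The Jacobian of $C$ is isogenous to a product of elliptic curves with complex multiplication by $\Z[i]$, so $G_{F}$ acts on its $2$-adic Tate module through a pro-$2$ group. The same then holds for the maximal pro-$2$ quotient $\Delta$ of $\pi_{1}(C_{\bar F},o)$. Since $C$ has good reduction outside $2$, the action on $\Delta$ factors through $G$.

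The curve $E$ is isogenous to $y^{2}=x^{3}-x$, which is its own twist by $-1$ and has $2^{\infty}$-Selmer corank zero over $\Q$. So the Selmer group of $T_{2}E\otimes\Q_{2}$ over $F$ vanishes. By (D2) there is a non-torsion class $c\in\H^{1}(F,T_{2}E)$, and by local Tate duality it cannot be orthogonal to $E(\Q_{2}(i))$. The class $c$ is unramified outside $2$, so it defines a section of $T_{2}E\rtimes G\to G$. As $G$ is free and $\Delta\to T_{2}E$ is surjective, this section lifts to $\Delta\rtimes G$.

Let $X\to E$ be the twist of multiplication by $2^{r}$ by $c_{r}$, and put $Y=C\times_{E}X$. Geometrically, $Y\to C$ is a connected Galois \'etale cover of $2$-power degree. Our pro-$2$ section of $C$ therefore lifts to a pro-$2$ section of $Y$.

Now let $\ell$ be odd. A point $z$ of $Y$ above $o$ is defined over a Galois extension $F'/F$ of $2$-power degree. Its conjugates are ramification points of the double cover $Y\to X$, and their images differ by $2^{r}$-torsion. Hence $[2^{r+1}z]$ is an $F$-point of $\upic_{Y}$. The multiplication map $\upic^{1}_{Y}\to\upic_{Y}^{2^{r+1}}$ is an isomorphism on geometrically pro-$\ell$ fundamental groups. We obtain a pro-$\ell$ abelian section of $Y$ which over $F'$ comes from $z$. The obstruction to lifting it to a pro-$\ell$ $2$-nilpotent section lies in $\H^{2}$ of a $\Z_{\ell}$-module and is killed by $[F':F]$, so it is zero. Thus $Y$ has a $2$-nilpotent section.

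Finally, let $v\mid2$ be a place of $k$. Since $-7$ is a square in $\Q_{2}$, we have $k_{v}=\Q_{2}(i)$. Since $7$ is a congruent number, $E(k)$ contains a point $y$ of infinite order, and $y$, $iy$ span $E(k_{v})\otimes\Q\simeq\Q_{2}(i)$ over $\Q_{2}$. We may thus assume $\langle c,\delta y\rangle_{v}\neq0$. For large $r$ the class $c_{r}\cup\delta y\in\br(k)$ is non-zero, and $Y_{k}$ splits it by Lemma~\ref{torsor}.
\end{proof}

\subsection*{Classes which are not decomposable}
In the last example the section comes from a cusp, although the variety is projective.

\begin{proposition}
There are a variety $V/\Q$ with a Galois section and a class $L\in\upic_{V}(\Q)$ with $\beta(L)\neq0$ such that, for every $m\ge1$, $L$ becomes an $m$-th power on a finite \'etale cover of $V_{\bar\Q}$.
\end{proposition}

\begin{proof}
Let $\mc{M}/\Q$ be the moduli scheme of principally polarized abelian threefolds with a symplectic identification of the $3$-torsion with $W=(\Z/3\times\mu_{3})^{3}$, and $\mc{A}\to\mc{M}$ the universal family. Let $\chi$ be a cubic character of conductor $9$. Let $\xi\in\H^{1}(\Q,W)$ have components $(\chi,2)$ in the first factor and zero in the others. Then $b=\xi\cup\xi$ is $\pm2$ times the class of the cyclic algebra $(\chi,2)$, which is ramified at $2$ and has order $3$. So $b\neq0$. Let $\mc{T}\to\mc{A}$ be the twist of multiplication by $3$ by $\xi$.

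The field $K=\bigcup_{n}\Q((q^{1/n}))$ has absolute Galois group $G_{\Q}$. The Tate curve $E_{q}/K$ has $3$-adic Tate module $\Z_{3}\oplus\Z_{3}(1)$, and $E_{q}^{3}$ defines a $K$-point of $\mc{M}$. Since $\chi$ lifts to a character with values in $\Z_{3}$, the class $(\chi,2)$ lifts to $\H^{1}(K,T_{3}E_{q})$. By Lemma~\ref{torsor}, the fibre of $\mc{T}$ at this point has a Galois section. Hence $\pi_{1}(\mc{T})\to G_{\Q}$ splits.

The boundary of the Satake compactification of $\mc{M}$ has codimension $3$, so a general two-dimensional linear section over $\Q$ is a smooth projective surface $S\subset\mc{M}$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM88}, $S$ has the same fundamental group as $\mc{M}$. It follows that $V=\mc{T}\times_{\mc{M}}S$ has the same fundamental group as $\mc{T}$, so it has a Galois section.

Let $N$ be the restriction of the Poincar\'e bundle to the diagonal of $\mc{A}\times_{\mc{M}}\mc{A}$. The Kummer class of the tautological point $V\to\mc{A}$ is $\xi$. So \eqref{poincare} gives $c_{1}(N|_{V})=\pm b$ in $\H^{2}(V,\mu_{3})$, and $V$ splits $b$. Choose $L\in\upic_{V}(\Q)$ with $\beta(L)=\pm b$, with the same sign. By Lemma~\ref{gerbe}, the line bundles $L^{3}$ and $N|_{V}$ have the same class in $\H^{2}(V,\mu_{3})$. After changing $L$ by an element of $\pic(V)$, we may assume $L^{3}=N|_{V}$.

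We have $[3m]^{*}N\simeq N^{9m^{2}}$, and over $\bar\Q$ multiplication by $3m$ on $\mc{A}|_{S}$ factors through $V$. On this cover, $L$ differs from $N^{3m^{2}}$ by a torsion line bundle, which a further finite \'etale cover trivializes.
\end{proof}

\end{document}
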